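# Clearing denominators: a short proof of the Hernandez–Zhang theorem on shifted Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernandez and Zhang proved that tensor products with prefundamental modules of shifted Yangians are cyclic or cocyclic. They deduced polynomial R-matrices, functional relations, truncation of simple modules, and the Jordan–Hölder property. We give a short proof of all these statements, uniform in the Lie type and with the same truncation parameters. We also compute those parameters, show that Weyl modules are standard in every type, and give a second proof of the two applications that uses no R-matrices.

## 1. Statement and context

### Notation

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$, $i\in I$. Put $d_{ij}=(\alpha_i,\alpha_j)/2$, $d_i=d_{ii}$ and $c_{ij}=2d_{ij}/d_i$, where the $d_i$ are coprime positive integers. A Laurent series in $u^{-1}$ is *monic* if its leading coefficient is $1$, and $\operatorname{Res}$ denotes its coefficient of $u^{-1}$. The degree of an $I$-tuple $\psi$ of monic series is the coweight with $\langle\deg\psi,\alpha_i\rangle=\deg\psi_i$.

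The shifted Yangian $Y_\mu$ is generated by the coefficients of
$$e_i(u)=\sum_{n\ge0}e_{i,n}u^{-n-1},\qquad f_i(u)=\sum_{n\ge0}f_{i,n}u^{-n-1},\qquad \xi_i(u)=\sum_{n\in\mathbb Z}\xi_{i,n}u^{-n-1},$$
where $\xi=(\xi_i(u))_i$ is monic of degree $\mu$ and has commuting coefficients. For $p\in\mathbb C[t]$ put $f_i[p]=\operatorname{Res}p(u)f_i(u)$, and likewise $e_i[p]$. The relations are
$$[e_i[p],f_j[p']]=\delta_{ij}\operatorname{Res}\,pp'\xi_i,\tag{1}$$
$$\xi_i(u)f_j[p]=f_j\Big[\tfrac{u-t-d_{ij}}{u-t+d_{ij}}\,p\Big]\xi_i(u),\tag{2}$$
$$[f_{i,m+1},f_{j,n}]-[f_{i,m},f_{j,n+1}]=-d_{ij}(f_{i,m}f_{j,n}+f_{j,n}f_{i,m}),\tag{3}$$
the analogues of (2) and (3) for $e$ with $d_{ij}$ negated, and the Serre relations. Fractions are expanded in $u^{-1}$. Write
$$\log\big(u^{-\langle\mu,\alpha_i\rangle}\xi_i(u)\big)=h_iu^{-1}+2d_iT_iu^{-2}+\cdots .$$
Then (2) and its analogue give
$$[T_i,e_i[p]]=e_i[tp],\qquad [T_i,f_i[p]]=-f_i[tp].\tag{4}$$

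*Weights* are joint eigenvalues of the $h_i$, and *$\ell$-weights* are joint eigenvalues of $\xi$. Category $\mathcal O$ consists of the weight modules over the various $Y_\mu$ with finite-dimensional weight spaces and with weights in finitely many cones $\lambda-\sum\mathbb N\alpha_i$.

A weight module $V$ is *top graded* if its weights lie in one such cone and its $\lambda$-weight space is a line $\mathbb Cv_0$. It is then graded by *depth*, $V=\bigoplus_{n\geq 0}V_n$, where depth is the height of $\lambda$ minus the weight. Such a module is *cyclic* if $v_0$ generates it, and *cocyclic* if every nonzero submodule contains $v_0$. It need not lie in $\mathcal O$. We write $M(\psi)$ and $L(\psi)$ for the Verma and simple modules of top $\ell$-weight $\psi$, and $V(a)$ for the twist of $V$ by $u\mapsto u-a$.

Let $\mathcal D$ be the set of $I$-tuples of monic polynomials. Let $\Psi_{i,a}\in\mathcal D$ have $u-a$ in place $i$ and $1$ elsewhere, and put $\beta_{j,b}=\prod_i\Psi_{i,b-d_{ij}}/\Psi_{i,b+d_{ij}}$.

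**Truncations.** For a tuple $g$ of monic series over a commutative $\mathbb C$-algebra, set
$$\Gamma(g)_i(u)=g_i(u)\,g_i(u-d_i)\prod_{j\ne i}\prod_{k=1}^{-c_{ji}}g_j(u-d_{ij}-kd_j)^{-1}.$$
The map $\Gamma$ is multiplicative. It acts by the transposed Cartan matrix on degrees, and on the first nonzero coefficient of $g-1$ when $\deg g=0$. So it is injective, and bijective on tuples of degree $0$.

Let $\rho$ be a tuple of monic rational functions with $\deg\rho-\mu\in\sum\mathbb N\alpha_i^\vee$. The GKLO series $A=(A_i(u))_i$ are defined by $\xi\,\Gamma(A)=\rho$. As in [HZ], the *truncation* $Y_\mu^\rho$ is the quotient of $Y_\mu$ obtained by requiring the $A_i(u)$ to be polynomials.

On a top graded module of top $\ell$-weight $\psi$, define $\bar A$ by $\xi\,\Gamma(\bar A)=\psi$, so that $\bar A_i(u)v_0=v_0$. If $g\in\mathcal D$ and every $g_i\bar A_i$ acts as a polynomial, then the module factors through $Y_\mu^{\psi\Gamma(g)}$.

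Finally, let $V^i$ be the fundamental $Y_0$-module of lowest $\ell$-weight $\Psi_{i,d_i}/\Psi_{i,0}$. The ratio of its highest to its lowest $\ell$-weight is $\prod_j\prod_{b\in B_{ij}}\beta_{j,b}$ for unique finite multisets $B_{ij}$ (see §4). For $s\in\mathcal D$ put
$$g^s_i(u)=\prod_j\prod_{b\in B_{ij}}s_j(u+b).$$

### The theorem

**Theorem 1** (Hernandez–Zhang). *Let $r,s\in\mathcal D$, $P=L(r)$ and $N=L(s^{-1})$.*

**(a)** *If $V$ is cyclic, so are $P\otimes V$ and $V\otimes N$. For an indeterminate $z$, the top vector generates $V(z)\otimes N$ over the shifted Yangian with scalars extended to $\mathbb C[z]$. Also $P\otimes M(\psi)\cong M(r\psi)$. If $V$ is cocyclic, so are $V\otimes P$ and $N\otimes V$.*

**(b)** *For $V=L(\psi)$ there are unique morphisms*
$$P(a)\otimes V\to V\otimes P(a),\qquad \check R(a):V(a)\otimes N\to N\otimes V(a)$$
*that preserve the products of top vectors. They are polynomial in $a$.*

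**(c)** *Write $R_i(a)\in\operatorname{End}V$ for the first morphism when $r=\Psi_{i,0}$. Then $R_i(u+d_i)=\bar A_i(u)R_i(u)$. For $V=V^i$, the diagonal entry of $\check R(u)$ at the lowest weight vector is the operator $g_i^s(u)\bar A_i(u)$ on $N$.*

**(d)** *The standard module $P\otimes N$ factors through the truncation with $\rho=rs^{-1}\Gamma(g^s)$. Every simple module in $\mathcal O$ factors through a truncation.*

**(e)** *Each $Y_\mu^\rho$ has finitely many simple modules in $\mathcal O$. Modules of finite length in $\mathcal O$ are closed under tensor product.*

These are Theorems 4.8, 5.2, 8.4, 9.3 and 9.5 of [HZ], together with the polynomiality and functional relations of its §§5 and 7.

### Previous work and what is new

The proof in [HZ] is the simplest uniform one I know. Truncation of simple modules also follows from the classification in [KTWWY] and the geometric reduction in [NW]. The trigonometric analogues of (d) and (e), with explicit parameters, are proved in [HZ2] using the universal R-matrix. The papers [Z] and [KLLPW] build on [HZ], and the latter shows in simply-laced type that coproducts descend to truncations.

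For (a) and (b) we streamline the idea of [HZ] and prove the required coproduct formula directly. The new arguments are the following.

1. **The lowest diagonal entry (§4).** This is the "key technical result" of [HZ]. Its proof there uses a second-order coproduct estimate, embeddings into products of fundamental modules, coassociativity, and a generic-parameter argument to eliminate an off-diagonal entry. We replace all of this by identity (10), in which that entry never appears.
2. **Finiteness (§5).** One explicit eigenvector replaces the $\mathfrak{sl}_2$ factorization theory of [HZ, §6], which rests on Tarasov's irreducibility criterion. The inequality $|\alpha_i+\alpha_j|^2>0$ replaces the case analysis. Injectivity of $q$-characters is not needed.
3. **A route without R-matrices (§6).** The existence of a truncation, which suffices for (e), follows from three commutation relations.

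Sections 2–5 prove Theorem 1. Section 7 computes $\rho$ and removes the exclusion of $E_8$ from [HZ, Theorem 4.15]. No result of [HZ] is used.

### Facts we cite

**PBW theorem** [FKPRW, §3; FT, Appendix B]. Multiplication gives $Y_\mu\cong U\otimes Y^0\otimes U^+$. The factors are generated by the $f$, the $\xi$ and the $e$ respectively, and $Y^0$ is a polynomial ring. The algebra $U$ does not depend on $\mu$. Filtering it by $\deg f_{i,n}=n$ gives $\operatorname{gr}U=U(\mathfrak n^-[t])$. In particular $M(\psi)\cong U$ as a $U$-module.

**Definition of the coproduct** [FKPRW, §§3–4; GNW]. For antidominant $\zeta,\eta$ there is an injective homomorphism $\iota_{\zeta,\eta}:Y_\mu\to Y_{\mu+\zeta+\eta}$ given by
$$e_i[p]\mapsto e_i[t^{-\langle\zeta,\alpha_i\rangle}p],\qquad f_i[p]\mapsto f_i[t^{-\langle\eta,\alpha_i\rangle}p],\qquad \xi_i\mapsto u^{-\langle\zeta+\eta,\alpha_i\rangle}\xi_i .$$
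The coproducts $\Delta:Y_{\mu+\nu}\to Y_\mu\otimes Y_\nu$ are algebra maps satisfying $\Delta\iota_{\zeta,\eta}=(\iota_{\zeta,0}\otimes\iota_{0,\eta})\Delta$. For strictly antidominant $\mu,\nu$, the $h_i$ are primitive and
$$\Delta e_{i,0}=e_{i,0}\otimes1,\qquad \Delta f_{i,0}=1\otimes f_{i,0},$$
$$\Delta T_i=T_i\otimes1+1\otimes T_i-\sum_{\gamma>0}\tfrac{(\alpha_i,\gamma)}{2d_i}f_\gamma\otimes e_\gamma .$$
Here $e_\gamma,f_\gamma$ are root vectors, equal to $e_{j,0},f_{j,0}$ when $\gamma=\alpha_j$. Since the maps $\iota$ preserve $h_i$, it is primitive for all $\mu,\nu$.

**Fundamental modules** [CP1; GW]. The finite-dimensional simple module $V^i$ exists. Its highest $\ell$-weight is $\Psi_{\bar i,-\kappa}/\Psi_{\bar i,d_i-\kappa}$, where $\alpha_{\bar i}=-w_0\alpha_i$ and $\kappa=\frac12h^\vee\max_jd_j$. This formula is needed only in §7.

## 2. Preliminaries

Grade each shifted Yangian, $Y=\bigoplus Y^{(n)}$, by giving $e,\xi,f$ the degrees $1,0,-1$.

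**Lemma 2.** *For all $\mu,\nu$,*
$$\begin{aligned}
\Delta f_i[p]&\in1\otimes f_i[p]+\operatorname{Res}p(u)f_i(u)\otimes\xi_i(u)+\textstyle\sum_{n>0}Y^{(-n-1)}\otimes Y^{(n)},\\
\Delta e_i[p]&\in e_i[p]\otimes1+\operatorname{Res}p(u)\xi_i(u)\otimes e_i(u)+\textstyle\sum_{n>0}Y^{(-n)}\otimes Y^{(n+1)},\\
\Delta\xi_i(u)&\in\xi_i(u)\otimes\xi_i(u)+\textstyle\sum_{n>0}Y^{(-n)}\otimes Y^{(n)}\quad\text{(coefficientwise).}
\end{aligned}$$

*Proof.* The maps $\iota$ are injective, graded, and compatible with the displayed terms. So we may assume that $\mu,\nu$ are strictly antidominant. Then $\xi_{i,n}=0$ for $n<0$.

By (4), $\Delta f_{i,n+1}=-[\Delta T_i,\Delta f_{i,n}]$. Sort the terms by their degree in the second factor. By induction, the lowest term of $\Delta f_{i,n}$ is $1\otimes f_{i,n}$. The term $X_n$ of degree $0$ satisfies $X_0=0$ and
$$X_{n+1}=-[T_i\otimes1+1\otimes T_i,X_n]+f_{i,0}\otimes\xi_{i,n}.$$
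Hence $X_n=\sum_{k+l=n-1}f_{i,k}\otimes\xi_{i,l}$, which is the first formula. The second is symmetric. The third follows from $\Delta\xi_{i,n}=[e_{i,0}\otimes1,\Delta f_{i,n}]$. ∎

The module $P=L(r)$ is one-dimensional, since $e=f=0$, $\xi=r$ satisfies the relations. Identify $P\otimes V$ and $V\otimes P$ with $V$ as vector spaces. By Lemma 2, the triple $(e_i[p],f_i[p],\xi)$ acts as
$$(e_i[r_ip],\,f_i[p],\,r\xi)\ \text{ on }P\otimes V,\qquad (e_i[p],\,f_i[r_ip],\,r\xi)\ \text{ on }V\otimes P.\tag{5}$$
Taking $V$ to be the regular module shows that $\sigma_r:f_i[p]\mapsto f_i[r_ip]$ is an algebra endomorphism of $U$.

Next we recall a relation from [GKLO]. The product defining $\Gamma$ telescopes to give
$$\Gamma(\Psi_{j,b-d_j}/\Psi_{j,b})=\beta_{j,b}.\tag{6}$$
By (2), moving $f_j[p]$ to the left past an element of $Y^0$ performs the substitution $\xi\mapsto\beta_{j,t}^{-1}\xi$, with the powers of $t$ absorbed into $p$. By (6) and the injectivity of $\Gamma$, this substitution multiplies $\bar A$ by $\Psi_{j,t-d_j}/\Psi_{j,t}$. Thus
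$$\bar A_i(u)f_j[p]=f_j\Big[\tfrac{u-t+d_i\delta_{ij}}{u-t}\,p\Big]\bar A_i(u).\tag{7}$$

In $M(r/s)$, the span of the vectors $f_j[s_jp]v_0$ is killed by every $e$, by (1), and is stable under $\xi$, by (2). So we can form the *Weyl module*
$$W(r,s)=M(r/s)\Big/\sum_{j,p}Uf_j[s_jp]v_0 .$$

**Lemma 3.**

1. *In $L(\psi)$, we have $f_i[p]v_0=0$ if and only if $p\psi_i$ is a polynomial.*
2. *$W(r,s)$ lies in $\mathcal O$. Its character, divided by the top term, is $\prod_{\gamma>0}(1-e^{-\gamma})^{-\langle\deg s,\gamma\rangle}$.*
3. *Every cyclic module in $\mathcal O$ is a quotient of a Weyl module. Hence the simple objects of $\mathcal O$ are the $L(r/s)$.*

*Proof.* 1. A vector of depth one in $L(\psi)$ vanishes exactly when every $e$ kills it. By (1), this means $\operatorname{Res}p'p\psi_i=0$ for all polynomials $p'$.

2. Write a root vector $F_\gamma\in\mathfrak n^-$ as an iterated bracket of the $f_{j,0}$, and define $f_{\gamma,n}\in U$ by changing one $f_{j,0}$ to $f_{j,n}$. The leading terms of $f_{\gamma,n}$ and $\sigma_s(f_{\gamma,n})$ are $F_\gamma t^n$ and $F_\gamma t^{n+\langle\deg s,\gamma\rangle}$. By PBW, $U$ is therefore a free right $\sigma_s(U)$-module on the ordered monomials in the $f_{\gamma,n}$ with $n<\langle\deg s,\gamma\rangle$. These monomials give a basis of $W(r,s)=U\otimes_{\sigma_s(U)}\mathbb C$.

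3. Let $\psi$ be the top $\ell$-weight. The $p$ with $f_j[p]v_0=0$ form an ideal by (4), and it is nonzero because weight spaces are finite-dimensional. Let $s_j$ be its monic generator. Applying the $e_j[p']$ shows that $r_j=s_j\psi_j$ is a polynomial. ∎

## 3. Cyclicity and R-matrices

Let $\omega$ be the top vector of $N=L(s^{-1})$. If a vector $v$ spans a weight space, let $v^*$ be the functional with $v^*(v)=1$ that vanishes on the other weight spaces.

**Lemma 4** (clearing denominators). *For any module $V$,*
$$f_j[s_jp](v\otimes\omega)=f_j[p]v\otimes\omega\qquad\text{in }V\otimes N,\tag{8}$$
$$(\omega^*\otimes1)\,e_j[s_jp]=e_j[p]\,(\omega^*\otimes1)\qquad\text{on }N\otimes V.\tag{9}$$
*If $V=U^+v_-$ for a lowest weight vector $v_-$ of $\ell$-weight $m/q$, with $m,q\in\mathcal D$, then*
$$(1\otimes v_-^*)\,f_j[q_jp]=f_j[m_jp]\,(1\otimes v_-^*)\qquad\text{on }N\otimes V.\tag{10}$$

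*Proof.* Apply Lemma 2. In each case the remainder contributes nothing, for weight reasons. In the middle term, $\xi_j$ becomes the scalar $1/s_j$ or $m_j/q_j$. Its denominator cancels, leaving the right-hand side.

The first term vanishes because
$$f_j[s_jp]\omega=0,\qquad\omega^*e_j[s_jp]=0,\qquad v_-^*f_j[q_jp]=0.$$
The first equality is Lemma 3. The other two need only be tested on the vectors $f_j[p']\omega$ and $e_j[p']v_-$ respectively. There (1) gives the residue of a polynomial, which is $0$. ∎

**Proof of (a).** By the triangular decomposition, a top graded module $V$ is cyclic exactly when $V=Uv_0$. It is cocyclic exactly when each nonzero $v\in V_n$ has $xv\ne0$ for some product $x$ of $n$ generators $e$. So all the assertions about $P$ are immediate from (5).

Let $V$ be cyclic, and let $S\subset V\otimes N$ be the submodule generated by $v_0\otimes\omega$. By (8), $S\supset V\otimes\omega$. For a product $y$ of $n$ generators $f$, Lemma 2 gives
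$$y(v\otimes\omega)\in v\otimes y\omega+V\otimes N_{<n}.$$
By induction on $n$, $S=V\otimes N$. The same proof works over $\mathbb C[z]$. Indeed, $f_j[p]$ acts on $V(z)=V\otimes\mathbb C[z]$ as $f_j[p(t+z)]$, so $V(z)=U[z]v_0$.

Now let $V$ be cocyclic, and let $S\subset N\otimes V$ be a nonzero submodule. Take $0\ne w\in S$, and let $w_n\in N_n\otimes V$ be its nonzero component with $n$ least. For a product $x$ of $n$ generators $e$, Lemma 2 gives
$$(\omega^*\otimes1)(xw)=(\omega^*x\otimes1)w_n.$$
This is nonzero for some $x$, because $N$ is simple. So $(\omega^*\otimes1)S$ is a nonzero graded subspace of $V$. By (9) it is $U^+$-stable, so it contains $v_0$. As $S$ is graded, $\omega\otimes v_0\in S$. ∎

**Proof of (b).** In both cases the source is cyclic and the target is cocyclic, with the same top $\ell$-weight. The required morphism is the projection onto the simple quotient of the source, followed by its inclusion in the target. It is unique by cyclicity.

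By (a), a given $v\otimes w$ can be written as $\sum_ka^ky_k(v_0\otimes\omega)$ in $V(a)\otimes N$, with finitely many algebra elements $y_k$ independent of $a$. Its image $\sum_ka^ky_k(\omega\otimes v_0)$ in $N\otimes V(a)$ is polynomial in $a$.

By (5), the morphism $P\otimes V\to V\otimes P$ is the operator $R_r=R_r^V$ given by
$$R_r(yv_0)=\sigma_r(y)v_0\qquad(y\in U).\tag{11}$$
This is polynomial in the coefficients of $r$. ∎

The morphism (11) also exists for Verma modules, since $P\otimes M(\psi)$ is a Verma module, and it visibly descends to Weyl modules.

## 4. Functional relations and truncation

By (5), $R_r$ commutes with $\xi$. Formula (11) gives three further facts.

- We have $R_rR_{r'}=R_{rr'}$.
- On the weight space lying $\sum n_j\alpha_j$ below the top, $R_i(u)=R_{\Psi_{i,u}}$ is a polynomial with leading term $(-u)^{n_i}\mathrm{id}$.
- For a linear operator $X$ on $V$,
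$$Xv_0=cv_0\ \text{ and }\ Xf_j[p]=f_j[r_jp]X\text{ for all }j,p\quad\Longrightarrow\quad X=cR_r.\tag{12}$$

By (7), the operator $X=\bar A_i(u)R_i(u)$ satisfies $Xf_j[p]=f_j[(t-u-d_i)^{\delta_{ij}}p]X$, and it fixes $v_0$. So (12), with $u$ as a formal parameter, gives
$$\bar A_i(u)R_i(u)=R_i(u+d_i).\tag{13}$$

The next proposition, applied to $V(a)$, gives the general functional relation of [HZ, Theorem 7.4].

**Proposition 5.** *Let $V$ be finite-dimensional and simple, with lowest weight vector $v_-$ of $\ell$-weight $m/q$. Let $\check R:V\otimes N\to N\otimes V$ be the R-matrix, and define its diagonal entries*
$$H(v)=(\omega^*\otimes1)\check R(v\otimes\omega),\qquad D(w)=(1\otimes v_-^*)\check R(v_-\otimes w).$$
*Then $H=R_s^V$ and $DR_q^N=\lambda R_m^N$, where $\lambda$ is the eigenvalue of $R_s^V$ on $v_-$.*

*Proof.* By Lemma 2, the maps $\omega^*\otimes1$ and $w\mapsto v_-\otimes w$ commute with every $f_j[p]$. So does $\check R$. Hence (8) and (10) give
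$$Hf_j[p]=f_j[s_jp]H,\qquad Df_j[q_jp]=f_j[m_jp]D.$$
Since $Hv_0=v_0$, (12) gives $H=R_s^V$.

The operator $D$ preserves weights, and $\omega^*D\omega=v_-^*Hv_-=\lambda$. So $DR_q\,\omega=\lambda\omega$. Also $DR_qf_j[p]=f_j[m_jp]DR_q$. Apply (12) again. ∎

**Proof of (c).** The first assertion is (13). For the second, let $V=V^i$. The lowest weight space is a line, so
$$R_j^V(u)v_-=\prod_{b\in B_{ij}}(b-u)\,v_-$$
for some multisets $B_{ij}$. By (13), $\bar A_j(u)$ acts on $v_-$ by $\prod_{b\in B_{ij}}\frac{u-b+d_j}{u-b}$. By (6), the ratio of the highest to the lowest $\ell$-weight is then $\prod_j\prod_{b\in B_{ij}}\beta_{j,b}$. This ratio determines the multisets, because $\Gamma$ is injective. So they are the multisets of §1.

Apply Proposition 5 to $V(a)$. Here $q=\Psi_{i,a}$ and $m=\Psi_{i,a+d_i}$. Counting roots with multiplicity, we have
$$R_s^{V(a)}=R^V_{s(u+a)}=\prod_j\prod_{c:\,s_j(c)=0}R_j^V(c-a).$$
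Thus $\lambda=g_i^s(a)$, and $D(a)R_i(a)=g_i^s(a)R_i(a+d_i)$ on $N$ for every $a$. By (13),
$$D(u)R_i(u)=g_i^s(u)\bar A_i(u)R_i(u).$$
Each weight space of $N$ is finite-dimensional, and $R_i(u)$ is invertible on it over $\mathbb C(u)$. Hence $D(u)=g_i^s(u)\bar A_i(u)$. ∎

**Proof of (d).** By (b) and (c), each $g_i^s\bar A_i$ is polynomial on $N$. By (5), $\bar A$ is the same operator on $P\otimes N$ as on $N$. This proves the first assertion. Every simple object of $\mathcal O$ is some $L(r/s)$, which is a quotient of $P\otimes N$ by (a). ∎

## 5. Finite length

Call a module in $\mathcal O$ *$\rho$-bounded* if each of its $\ell$-weights equals $\rho/\Gamma(g)$ for some $g\in\mathcal D$. Every $Y_\mu^\rho$-module in $\mathcal O$ is $\rho$-bounded, and the property passes to subquotients.

By the third formula of Lemma 2, $\xi$ acts block triangularly on a tensor product, with diagonal part $\xi\otimes\xi$. So $\ell$-weights multiply, and the tensor product of a $\rho$-bounded and a $\rho'$-bounded module is $\rho\rho'$-bounded.

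**Proposition 6.** *For fixed $\mu$ and rational $\rho$, there are finitely many simple $\rho$-bounded $Y_\mu$-modules.*

*Proof.* Let $L(\psi)$ be one, with $\psi=\rho/\Gamma(g)$. The degrees of the $g_i$ are determined by $\mu$ and $\rho$. So it suffices to confine their roots to a finite set.

First, *every pole $b$ of $\psi_i$ is a root of $g_i$.* Let $q$ be the denominator of $\psi_i$ and put $w=f_i[q/(t-b)]v_0$. By Lemma 3, $w\ne0$ and $f_i[pq/(t-b)]v_0=p(b)w$ for all $p$. By (7), $w$ is an eigenvector of $\ell$-weight $\rho/\Gamma(g')$, where $g'=g\,\Psi_{i,b-d_i}/\Psi_{i,b}$. Since $\Gamma$ is injective, $g'\in\mathcal D$. Hence $g_i(b)=0$.

As in [HZ], we now follow chains of roots. Let $g_i(a)=0$, and consider at $u=a+d_i$ the identity
$$\psi_i(u)g_i(u)g_i(u-d_i)=\rho_i(u)\prod_{j\ne i}\prod_{k=1}^{-c_{ji}}g_j(u-d_{ij}-kd_j).$$
Either $g_i(a+d_i)=0$, or $\psi_i$ is regular there and the left side vanishes. So, unless $\rho_i(a+d_i)=0$, there is a pair $(j,a')$ with $g_j(a')=0$ of one of the forms
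$$(i,\ a+d_i),\qquad (j,\ a+d_i-d_{ij}-kd_j)\quad\text{with }j\neq i,\ 1\le k\le-c_{ji}.$$

The step from $(i,a)$ to $(j,a')$ strictly increases $\operatorname{Re}a+d_i/2$. This is clear for the first form. For the second, $kd_j\le-2d_{ij}$, so the increase is at least
$$\tfrac12(d_i+d_j)+d_{ij}=\tfrac14|\alpha_i+\alpha_j|^2>0.$$
Thus no pair repeats. After fewer than $\sum_i\deg g_i$ steps we reach a pair $(j,a')$ with $\rho_j(a'+d_j)=0$. There are finitely many such pairs and finitely many step sizes, so finitely many possibilities for $a$. ∎

**Proof of (e).** Proposition 6 contains the first assertion.

Let $M$ be a $\rho$-bounded $Y_\mu$-module, and let $Z$ be the finite set of top weights of the simple $\rho$-bounded $Y_\mu$-modules. Every nonzero subquotient of $M$ has a simple subquotient, and hence a weight in $Z$. So the length of $M$ is at most the total dimension of its weight spaces with weights in $Z$, which is finite.

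By (d), a tensor product of two simple modules is $\rho$-bounded for some rational $\rho$, so it has finite length. Exactness of $\otimes$ finishes the proof. ∎

Theorem 1 is now proved.

## 6. Truncation without R-matrices

Section 5 needs only that each simple module factors through *some* truncation. The following proof of this uses neither the coproduct nor the modules $V^i$.

**Proposition 7.** *Every cyclic module $V$ in $\mathcal O$ factors through a truncation.*

*Proof.* Fix $i$, and write $A=\bar A_i(u)$ and $f=f_{i,0}$. We need a monic polynomial $g_i$ such that $g_iA$ is polynomial on $V$.

*Each depth has a denominator.* By (4) and finite-dimensionality, the $p$ with $f_i[p]V_n=0$ form a nonzero ideal $(q)$. Modulo $q(t)$, the series $q(u)/(u-t)$ is a polynomial in $u$. So (7) shows by induction that $A$ is rational on every $V_n$.

*Finitely many depths suffice.* We have
$$Af_j[p]=f_j[p]A\ \ (j\ne i),\qquad Af_i[(u-t)p]=f_i[(u-t+d_i)p]A,\qquad Af^2=2fAf-f^2A.\tag{14}$$
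The first two relations follow from (7). For the third, (7) gives $[A,f]=d_if_i(u)A$. Summing (3) with $j=i$ and $m+n$ fixed gives $[f_i(u),f]=-d_if_i(u)^2$. Hence $[[A,f],f]=0$.

Let $J\subset U[u]$ be the right ideal generated by the elements $f_j[p]$ ($j\ne i$), $f_i[(u-t)p]$ and $f^2$. Let $\varpi_i$ be the fundamental weight, and let $n_0$ be the height of $\varpi_i-w_0\varpi_i$. We claim that $J$ contains every product of more than $n_0$ generators of $U$.

Granting the claim, (14) gives $AV_n\subset U[u]\,AV_{<n}$ for $n>n_0$. So $AV\subset U[u]\,AV_{\le n_0}$. A common denominator of $A$ on the finite-dimensional space $V_{\le n_0}$ therefore works on all of $V$.

*Proof of the claim.* Pass to $\operatorname{gr}U[u]$ with $\deg u=0$, and apply the antipode of $U(\mathfrak n^-[t])$. Let $E_j,F_j$ be Chevalley generators. It suffices to prove the claim for the left ideal $J_0\subset U(\mathfrak n^-[t])$ generated by
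$$F_jt^n\ \ (j\ne i,\ n\ge0),\qquad F_it^n\ \ (n\ge1),\qquad F_i^2.$$

This is the usual integrability argument for Weyl modules [CP2]. Identify $U(\mathfrak n^-[t])$ with the $\mathfrak g[t]$-module induced from a vector $v$ of weight $\varpi_i$ killed by $\mathfrak n^+[t]+t\mathfrak h[t]$. The algebra $\mathfrak n^+[t]+\mathfrak h[t]$ maps each listed generator into $J_0$. The only case needing a calculation is
$$(E_it^n)F_i^2v=2\delta_{n0}F_iv-2(F_it^n)v\in J_0.$$
So $J_0$ is a submodule. In the quotient, every $E_j$ and $F_j$ acts nilpotently on $v$, and hence locally nilpotently. The weights of the quotient are therefore stable under the Weyl group. They are at most $\varpi_i$, so they are at least $w_0\varpi_i$. This proves the claim. ∎

## 7. Two complements

The first was expected in [HZ, Remark 8.6] and checked there in types $B_2$ and $G_2$. Compare [HZ2] for the trigonometric case.

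**Proposition 8.** *In Theorem 1(d), $\rho_i(u)=r_i(u)\,s_{\bar i}(u-\kappa)$.*

*Proof.* Work over the group ring $\mathbb Z[x^b:b\in\mathbb C]$, which is a domain. Define the matrices
$$X_{ij}=\sum_{b\in B_{ij}}x^b,\qquad K_{ij}=x^{-d_{ij}}-x^{d_{ij}},\qquad E=\operatorname{diag}(1-x^{d_i}),\qquad\Pi_{ij}=\delta_{\bar ij}.$$
Record a factor $u-b$ as $x^b$. The definition of $B_{ij}$ and the extreme $\ell$-weights of $V^i$ then give $XK=E(1+x^{-\kappa}\Pi)$.

Now let $x^b$ act on the multiplicative group of monic rational functions by $u\mapsto u+b$. Then $g^s=Xs$, and $\Gamma$ is the matrix $C$ with
$$C_{ii}=1+x^{-d_i},\qquad C_{ij}=-\sum_{k=1}^{-c_{ji}}x^{-d_{ij}-kd_j}\quad(i\ne j).$$
Telescoping gives $CE=K$. Since $\Pi$ commutes with $K$, we get $CXK=(1+x^{-\kappa}\Pi)K$.

Substituting $x^b=e^{\varepsilon b}$ gives $K=-2\varepsilon(d_{ij})+O(\varepsilon^2)$, so $\det K\ne0$. Hence $CX=1+x^{-\kappa}\Pi$, that is, $\Gamma(g^s)_i=s_i(u)s_{\bar i}(u-\kappa)$. ∎

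For the second we use one more published fact [BFM, Theorem 1.1]: the Verma module $M(\psi)$ over $Y_0$ is simple if no $\psi_i$ is rational.

**Proposition 9.** *In every type, $W(r,s)\cong L(r)\otimes L(s^{-1})$.*

*Proof.* Let $W=W(1,s)$. The proof that $V\otimes N$ is cyclic used only that $N$ is a nonzero quotient of $W$, so it applies to $W$ itself.

Take $\psi_i=\exp(1/u)$ for all $i$. Then $M(s\psi)\otimes W$ is cyclic of top $\ell$-weight $\psi$, so it is simple by [BFM]. A proper nonzero submodule $W'\subset W$ would give a proper nonzero submodule $M(s\psi)\otimes W'$. Hence $W=L(s^{-1})$. Finally, $W(r,s)\cong L(r)\otimes W$ by (5). ∎

With Lemma 3, this extends Theorem 1(d) and its explicit parameters to all cyclic modules in $\mathcal O$. It also proves the product formula for the character of $L(s^{-1})$.

That formula was conjectured in [MY] and proved outside type $E_8$ in [L], from which [HZ] deduces Proposition 9 in those types. Neguț [N] proved the formula for quantum loop algebras in all types using shuffle algebras. For Proposition 9, therefore, only the proof is claimed as new.
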